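# Confinement and the mass poles of the exact one body propagator in 3+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the singularities of the gauge-fixed propagator of a charged particle in lattice gauge theory, with no truncation. Three kinds of gauge are used: i) the soft covariant gauge, ii) its extension by longer links, and iii) a pairing gauge constructed here. For strong coupling, heavy particles and a small gauge parameter, the first gives an isolated real mass pole in 3+1 dimensional scalar QED and QCD, with or without matter loops. The second gives any prescribed finite pattern of real and complex conjugate poles in the same theory. The third applies to scalars at *all* couplings. It can make the exact propagator equal to a free one, even where Wilson loops obey an area law. Up to a power of the distance, the only gauge independent restriction on the scalar propagator at separated points is a bound on its modulus.

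## I. INTRODUCTION

It is still unsettled what confinement requires of the propagator of a confined particle. One view is that real mass poles must be absent, and the complex poles of truncated Dyson-Schwinger equations have often been read in this way [1,2]. A second view allows real poles and attributes confinement to the interaction between the constituents [3]. Şavklı, Gross and Tjon [4] tested the two in scalar QED in 0+1 dimension. Their exact propagator has a real pole at $M=m+e^2/2\mu^2$, whereas the bubble and rainbow sums develop complex poles. In their model there is no space in which charges could separate, and they asked whether a real pole can accompany confinement in 3+1 dimensions.

The later evidence is numerical or rests on truncations. In the Landau gauge, a leading real singularity is favored by better quark-gluon vertices [5–7] and by Padé analysis of lattice data [8]. Most recently, Ref. [9] found two real poles with residues of opposite sign, which become a complex pair when the vertex is altered. The closest analytical work is that of Yee [10]. At infinite coupling and infinite number of colors, and with a further approximation, he obtained a quark propagator of free form with a gauge dependent mass. We know of no proof that a real pole exists in a covariant gauge of a confining 3+1 dimensional theory, nor of a characterization of the singularities that can occur.

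In this letter we supply both on the lattice. Equation (2.12) controls the exact inverse propagator in a family of local gauges at strong coupling, and yields the real pole (2.14). Equation (2.17) identifies, at every coupling, a nearly optimal class of functions that are exact propagators in some gauge. The soft gauge is that of Refs. [11,12]. Locating a pole through the faster decay of the inverse propagator is an idea of constructive field theory, used before for glueballs and hadrons [13]. The next section contains the derivations, and the last one relates them to confinement.

## II. SCALAR QED AND QCD ON THE LATTICE

The sites are $x=(t,\mathbf x)\in\mathbb Z^d$, with $d\ge2$ and $|x|=\sum_\mu|x_\mu|$. The link variables $U_{xy}=U_{yx}^\dagger$ belong to $U(N)$, $N\ge1$, or to $SU(N)$, $N\geq 2$. Each of these groups has a central element $\zeta$ with $|\zeta-1|\ge1$. The propagator in a given gauge field is

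$$S=(1-hD)^{-1},\qquad D_{x,x\pm\hat\mu}=\begin{cases}U_{x,x\pm\hat\mu}&\text{scalar},\\ \tfrac12(1\mp\gamma_\mu)\,U_{x,x\pm\hat\mu}&\text{Wilson quark, } d=4.\end{cases}\tag{2.1}$$

Here $1/h=2d+m^2$ for the scalar and $1/h=4+m$ for the quark, with $m>0$. Brackets denote the average with weight

$$\rho(U)\propto\exp\Big[\beta\sum_p\mathrm{Re\,tr}\,U_p\Big]\det(1-hD)^{\mp n_f},\tag{2.2}$$

in the limit of large periodic lattices. The upper sign is for scalars, $n_f\ge0$ counts the flavors in loops, and tr is the color trace.

A *gauge* assigns to each $U$ a probability distribution $\mathbb E_U$ of gauge transformations $g$, which act by $U^g_{xy}=g_xU_{xy}g_y^\dagger$. Replacing $U$ by $U^a$ must replace $g$ by $ga^\dagger$. Gauge invariant averages are the same in all gauges. We call a gauge *covariant* if it respects translations and the hypercubic group. The one body propagator is

$$G(u,v)=\frac1N\langle\mathrm{tr}\,S_{uv}K_{vu}\rangle,\qquad K_{vu}=\mathbb E_U[g_v^\dagger g_u].\tag{2.3}$$

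Its transform $\tilde G(E,\mathbf p)=\sum_xG(0,x)\,\mathrm e^{Et-i\mathbf p\cdot\mathbf x}$ is defined for imaginary $E$ and continued from there. Energies are understood modulo $2\pi i$.

### A. The soft covariant gauge

Let $\chi(M)=2N\,\mathrm{Re\,tr}\,M$, except that $\chi(M)=2\,\mathrm{Re\,tr}\,M$ for $SU(2)$. Schur orthogonality gives

$$\int dV\,V\chi(VM)=M^\dagger\tag{2.4}$$

for every real linear combination $M$ of group elements. Choose a real polynomial $P(w)=1-\sum_{r=1}^nc_rw^r$ and a parameter $\kappa>0$, and set

$$\mathbb E_U[f]=\frac{\int dg\,\mathrm e^{F[U^g]}f}{\int dg\,\mathrm e^{F[U^g]}},\qquad F[U]=\sum_{r=1}^nc_r\kappa^r\sum_{|s|=r}\chi(U_s).\tag{2.5}$$

The inner sum runs over straight unoriented segments $s$ of $r$ links, and $U_s$ is the ordered product along $s$. For $P=1-w$ this is the soft covariant gauge [11,12], which tends to the minimal Landau gauge as $\kappa\to\infty$.

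This gauge also continues the model of Ref. [4] to higher dimension. For $U(1)$ in $d=1$, with spacing $a$ and $\kappa=\mu^2/2e^2a$, the functional $F$ becomes the mass term $-\frac12\int\mu^2A^2$. The transformed links are independent, so the mass shift is $-a^{-1}\ln[I_1(2\kappa)/I_0(2\kappa)]$. As $a\to0$ this tends to $e^2/2\mu^2$.

### B. The cluster expansion

Attach independent random variables to the sites of a finite lattice, with average $\langle\cdot\rangle_0$. Let $f$ depend on the variables in a set $Y$, and let the real functions $\Phi_j$ depend on those in sets $X_j$. We use the following bound on joint cumulants (Ref. [14], Sec. 9.3). For real $f$,

$$|\langle f;\Phi_{j_1};\dots;\Phi_{j_k}\rangle^c_0|\le2^k\,\mathcal T\,\|f\|_\infty\prod_i\|\Phi_{j_i}\|_\infty .$$

Here $\mathcal T$ is the number of spanning trees of the graph on the $k+1$ functions, in which two are joined when their sets intersect. A complex $f$ costs a factor 2.

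Suppose that at every site $x$

$$\sum_{j:\,x\in X_j}2\|\Phi_j\|_\infty\,\mathrm e^{2|X_j|}\le1.\tag{2.6}$$

Give vertex $j$ the weight $v_j=2\|\Phi_j\|_\infty\mathrm e^{|X_j|}$. The sum over trees rooted at $Y$ of depth at most $l$, with the factor $1/k!$, obeys $T_0=1$ and
$$T_{l+1}(Y)=\exp\sum_{j:\,X_j\cap Y\ne\emptyset}v_jT_l(X_j).$$
By induction $T_l(Y)\le\mathrm e^{|Y|}$. Hence

$$\sum_{k\ge0}\frac1{k!}\sum_{j_1\dots j_k}|\langle f;\Phi_{j_1};\dots;\Phi_{j_k}\rangle_0^c|\;\mathrm e^{\sum_i|X_{j_i}|}\le2\|f\|_\infty\mathrm e^{|Y|}.\tag{2.7}$$

The cumulant series is the Taylor series of $\langle f\mathrm e^{\lambda\sum\Phi}\rangle_0/\langle\mathrm e^{\lambda\sum\Phi}\rangle_0$. This ratio is analytic for real $\lambda$, so the series represents it at $\lambda=1$.

Now give each plaquette, link and segment its own coupling $\beta_p$, $h_\ell$ and $k_s$. Their physical values are $\beta$, $h$ and $c_r\kappa^r$. For a monomial $\mathfrak m$ in these couplings, let $\mathfrak m_\delta$ be its value at $\beta_p=h_\ell=\delta$ and $k_s=\delta^{|s|}\max_r|c_r|$. On kernels that are power series, define the submultiplicative norm

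$$\|T\|_\delta=\sup_u\sum_v\sum_{\mathfrak m}|T_{\mathfrak m}(u,v)|\,\mathfrak m_\delta .$$

For quarks $|\cdot|$ is the operator norm on Dirac indices.

Expand $S_{uv}$ in walks $\omega$ from $u$ to $v$. The empty walk gives exactly $\delta_{uv}$. A walk of $l\ge1$ steps gives its hopping factors, a Dirac matrix of norm at most 1, and the average of $f=\mathrm{tr}\,U^g_\omega/N$. Here $|f|\le1$ and $|Y|\le l+1$. We expand this average twice.

1. At fixed $U$, expand in the Haar variables $g_x$, with $\Phi_s=k_s\chi(U_s^g)$ and $X_s$ the sites of $s$. Each resulting term depends on links within a set of at most $|Y|+\sum_i|X_{s_i}|$ sites, and the cumulant bound is uniform in $U$.
2. Expand each such term in the Haar link variables, attaching every link to its lower end point. The $\Phi_j$ are now the plaquette terms and the real parts of the closed walk terms in $\mp n_f\ln\det(1-hD)$.

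At most $l(2d)^l$ rooted closed walks of length $l$ pass through a site, and each carries a factor of order $\delta^l/l$. So (2.6) holds in both steps for small $\delta$. The exponential on the left of (2.7) in the first step pays for the enlarged set in the second. For a sufficiently small fixed $\delta<1$ we obtain

$$\|G-1\|_\delta\le4\sum_{l\ge1}(2d\delta)^l\mathrm e^{2(l+1)}\le\tfrac12,\qquad \|\Gamma\|_\delta\le2,\tag{2.8}$$

where $\Gamma=G^{-1}=\sum_k(1-G)^k$. These bounds are uniform in the volume. Only connected clusters contribute, so each coefficient is eventually independent of the volume. The infinite volume limit therefore exists and satisfies (2.8).

### C. The inverse propagator

Every monomial of $G(u,v)$ contains a walk of links from $u$ to $v$. It also contains a chain of segments from $u$ to $v$, joined at their end points. If it did not, we could multiply $g$ by $\zeta$ at all sites chained to $u$. This would leave each $\Phi_s$ in the cumulant unchanged and multiply $f$ by $\zeta$, so the cumulant would vanish. By concatenation the same two rules hold for $\Gamma$.

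Consider a monomial $\mathfrak m$ of $\Gamma(0,x)$ with $t\ge0$. Counting multiplicities, let it contain $\nu_\beta$ plaquettes, $\nu_h$ links and $\nu_\kappa$ unit steps of segments. Call all of these its *units*. We have $\nu_h,\nu_\kappa\ge|x|$, and we define the *excess*

$$j=\nu_\beta+\nu_h+\nu_\kappa-2t\ge0 .$$

Each of the $t$ closed slabs $\tau\le x_0\le\tau+1$ between $0$ and $x$ contains at least one time-like link and one time-like step. Call a slab *plain* if it contains no other unit. Each of the $j$ remaining units lies in at most two slabs, so at most $2j$ slabs are not plain.

The essential fact is that *two adjacent plain slabs must be crossed by the same segment*. Suppose instead that the plain slabs on the two sides of time $\tau$ are crossed by different segments. We show that the coefficient of $\mathfrak m$ in $\Gamma(0,x)$ is zero.

Set to zero all couplings absent from $\mathfrak m$. Work modulo the squares of the two $h_\ell$ that cross these slabs. Neither operation changes the coefficient of $\mathfrak m$. Let $u$ be earlier and $v$ later than $\tau$, and let $y,y'$ run over the slice at time $\tau$. Three factorizations hold.

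* A walk can cross each of the two slabs only once. Hence $S_{uv}=\sum_yS_{uy}S_{yv}$ and $G(y,y')=\delta_{yy'}$.
* No closed walk or plaquette crosses these slabs. Hence the links before the slice are independent of those after it.
* Exactly one segment ends on the slice from each side, and $K_{vu}=\sum_{y'}K_{vy'}K_{y'u}$. Indeed, if the two end points differ, both sides vanish by the global symmetry $g\to Vg$ of each decoupled part. If they coincide at $y'$, the earlier and later $g$ are independent given $g_{y'}$. By the same symmetry, the distributions of $g_{y'}^\dagger g_u$ and $g_v^\dagger g_{y'}$ do not depend on $g_{y'}$.

The matrix $K_{y'u}S_{uy}$ involves only earlier links, and $S_{yv}K_{vy'}$ only later ones. Gauge invariance makes the average of the first equal to $\delta_{yy'}G(u,y)$ times the unit color matrix, and likewise for the second. Thus

$$G(u,v)=\frac1N\sum_{y,y'}\mathrm{tr}\,\langle K_{y'u}S_{uy}\rangle\langle S_{yv}K_{vy'}\rangle=\sum_yG(u,y)G(y,v).\tag{2.9}$$

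Label the earlier sites, the slice and the later sites by $-,0,+$. Then $G_{-+}=G_{-0}G_{0+}$ and $G_{00}=1$. Take the $(-,+)$ block of $G\Gamma=1$ and subtract $G_{-0}$ times its $(0,+)$ block. This leaves

$$(G_{--}-G_{-0}G_{0-})\,\Gamma_{-+}=0 .$$

The bracket is a power series that starts with 1, so $\Gamma_{-+}=0$, as claimed.

A segment crosses at most $n$ slabs, so a run of consecutive plain slabs has length at most $n$. There are at most $2j+1$ runs. Therefore

$$t\le2j+n(2j+1),\qquad\text{and}\qquad t\le(3n+2)\,j\quad\text{if } j\ge1.\tag{2.10}$$

If $j=0$ and $t\ge1$, then $\mathbf x=0$, and $\mathfrak m$ consists of the straight line of links and a single segment from $0$ to $x$. By (2.4) its coefficient in $G$ is 1 for the scalar, and $\Pi=\frac12(1-\gamma_0)$ for the quark. It cannot occur in $(1-G)^k$ with $k\ge2$, since that would need a second segment or a closed walk. Put

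$$w=h\kappa\,\mathrm e^E,\qquad\epsilon=\max(|\beta|,h,\kappa).$$

The terms with $j=0$, including the constant, then add up to $P(w)$ in the scalar $\tilde\Gamma$.

Fix any $R\ge2$ and let $h\kappa\le|w|\le R$. For $t\ge0$ and $j\ge1$, Eq. (2.10) gives

$$|\mathfrak m\,\mathrm e^{Et}|\le\mathfrak m_\delta\Big(\frac R{\delta^2}\Big)^t\Big(\frac\epsilon\delta\Big)^j\le\mathfrak m_\delta\Big[\Big(\frac R{\delta^2}\Big)^{3n+2}\frac\epsilon\delta\Big]^j.\tag{2.11}$$

Take $\epsilon$ so small that the square bracket is at most 1. By (2.8) these terms sum to at most twice the bracket. The terms with $t<0$ have $|\mathrm e^{Et}|\le1$ and sum to at most $2(\epsilon/\delta)^2$. Time reflection covers $\mathrm{Re}\,E<0$. We have proved the first result.

*Fix $d$, the group, $n_f$, $P$ and $R$. There are $\epsilon_0>0$ and $C$ such that, for $\epsilon\le\epsilon_0$, the exact scalar propagator is meromorphic in the strip $|\mathrm{Re}\,E|<\ln(R/h\kappa)$. In the right half of the strip, for all real $\mathbf p$,*

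$$\big|\tilde G(E,\mathbf p)^{-1}-P(h\kappa\,\mathrm e^E)\big|\le C\epsilon .\tag{2.12}$$

*The same holds for the quark with $P$ replaced by $P\,\Pi+(1-\Pi)$.*

### D. The mass poles

For the scalar, $S_{uv}^\dagger=S_{vu}$ and the lattice reflections make $G(0,x)$ real and even in each coordinate. So $\tilde\Gamma$ takes conjugate values at conjugate $w$.

Choose distinct nonzero numbers $w_1,\dots,w_n$, closed under conjugation and of modulus less than $R$. Set $P=\prod_i(1-w/w_i)$, and draw small disjoint discs centered at the $w_i$. For small $\epsilon$, Eq. (2.12) excludes zeros of $\tilde\Gamma$ outside the discs. By Rouché's theorem each disc contains exactly one. If $w_i$ is real this zero is real, because its conjugate lies in the same disc. With Cauchy's estimate for the derivative, we find that the only singularities in the right half of the strip are $n$ simple poles,

$$\tilde G\sim\frac{Z_i}{E_i-E},\qquad E_i=\ln\frac{w_i}{h\kappa}+O(\epsilon),\qquad Z_i=-\frac1{w_iP'(w_i)}+O(\epsilon).\tag{2.13}$$

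The pole $E_i$ is *exactly* real if $w_i>0$, and is not real otherwise.

For the quark take $\mathbf p=0$. Parity and the spatial rotations by $\pi$ make $\tilde\Gamma$ commute with $\gamma_0$ and with all $\gamma_i\gamma_k$. Hence $\tilde\Gamma=\Gamma_+\Pi+\Gamma_-(1-\Pi)$ with scalar functions $\Gamma_\pm$. From $S_{uv}^\dagger=\gamma_5S_{vu}\gamma_5$ and the inversion $x\to-x$ we get
$$G(0,x)^\dagger=\gamma_5G(0,-x)\gamma_5=G(0,x).$$
So $\Gamma_\pm$ are real for real $w$. Since $\Gamma_+=P+O(\epsilon)$ and $\Gamma_-=1+O(\epsilon)$, Eq. (2.13) and the statement about reality hold for the quark, with residues $Z_i\Pi$.

In particular, *in the soft covariant gauge the scalar and the quark have a single isolated real mass pole in the right half of the strip, with positive residue:*

$$M=-\ln(h\kappa)+O(\epsilon),\qquad Z=1+O(\epsilon).\tag{2.14}$$

This pole has a nontrivial dispersion law, which we derive for the scalar. Consider the monomials with $\nu_\beta=0$ and $\nu_h=\nu_\kappa=|x|$. The walk and the chain are then shortest paths, and the Haar integral forces them to coincide. These terms of $G$ equal $(h\kappa)^{|x|}$ times the number of shortest paths. Inverting this generating function in each orthant leaves in $\Gamma$ only the constant and $-h\kappa$ on nearest neighbors.

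Every other term with $\mathbf x\ne0$ and $t\geq0$ has $j\ge3$, and two of its $j$ small factors are $h\kappa$. By (2.11) these terms sum to $O(\epsilon h\kappa)$, as do those with $t<0$. Since $\partial_E\tilde\Gamma=-1+O(\epsilon)$ near the pole,

$$E(\mathbf p)=M+2h\kappa\sum_{i=1}^{d-1}(1-\cos p_i)+O(\epsilon h\kappa).\tag{2.15}$$

### E. The pairing gauge

We now drop all smallness assumptions and consider the scalar at arbitrary $\beta$, $n_f$ and $m^2>0$. Brackets refer to any limit point of the periodic measures. Write $\|M\|^2=\mathrm{tr}\,MM^\dagger/N$ and define the gauge invariant function

$$B(x)=\langle\|S_{0x}\|\rangle .$$

In every gauge $G(0,0)$ has the same value $G_0=\langle\mathrm{tr}\,S_{00}\rangle/N$. In every gauge the Cauchy-Schwarz inequality gives $|G(0,x)|\le B(x)$. We will show that this bound has a near converse.

First we bound $B$ from below. As an operator, $\frac12\le S\le\sigma$ with $\sigma=(1-2dh)^{-1}$. Let $x,y$ be neighbors, and let a prime denote the replacement $U_{yx}\to\zeta U_{yx}$. The resolvent identity reads

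$$S'_{0x}-S_{0x}=h(\zeta-1)S_{0y}U_{yx}S'_{xx}+h(\bar\zeta-1)S_{0x}U_{xy}S'_{yx}.$$

Because $S'_{xx}\ge\frac12$ and $|\zeta-1|\geq1$,

$$\tfrac12h\|S_{0y}\|\le\|S'_{0x}\|+(1+2h\sigma)\|S_{0x}\| .$$

The replacement alters $2(d-1)$ plaquettes. It changes $D$ by a matrix of rank $2N$ and norm at most 2. It therefore changes the weight (2.2) by at most the factor

$$L=\mathrm e^{4(d-1)N|\beta|}(1+2h\sigma)^{2Nn_f},$$

in any volume. Averaging gives $B(y)\le\Lambda B(x)$, with $\Lambda=2(L+1+2h\sigma)/h$. Since $B(0)\ge\frac12$,

$$B(x)\ge\tfrac12\Lambda^{-|x|}.\tag{2.16}$$

Let $G_*(x)$ be real and hypercubic symmetric, with $G_*(0)=G_0$. Put $q(x)=[2N^2|G_*(x)|/B(x)]^{1/2}$, and suppose that $\sum_{x\ne0}q(x)\le1$. We construct a gauge in three steps.

1. Independently of everything else, each site $u$ selects the site $u+x$ with probability $q(x)$, $x\neq0$, or selects none. Two sites that select each other form a pair.
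2. At each unpaired site, $g$ is drawn from the Haar measure.
3. For each pair $\{u,v\}$, the variables $(g_u,g_v)$ are drawn with density
$$1+\frac{\mathrm{sign}\,G_*(v-u)}{2N^2}\;\chi\Big(\frac{g_uS_{uv}g_v^\dagger}{\|S_{uv}\|}\Big)$$
relative to the Haar measure. If $S_{uv}=0$ the density is 1. All these draws are independent.

The density is nonnegative because $|\chi(M)|\le2N^2\|M\|$. It is normalized, it is symmetric in $u$ and $v$, and each of its marginals is Haar. It depends on $g$ only through $U^g$. So we have defined a covariant gauge.

Two distinct sites that are not paired with each other have independent Haar variables, and contribute nothing to (2.3). The sites $0$ and $x$ are paired with probability $q(x)^2$. In that case Eq. (2.4) gives $K_{x0}=\mathrm{sign}\,G_*(x)\,S_{0x}^\dagger/(2N^2\|S_{0x}\|)$. Hence

$$G(0,x)=q(x)^2\,\mathrm{sign}\,G_*(x)\,\frac{B(x)}{2N^2}=G_*(x).$$

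This is the second result.

*At every coupling, a real hypercubic symmetric function $G_*$ with $G_*(0)=G_0$ is the exact scalar propagator in some covariant gauge, provided that*

$$\sum_{x\ne0}\big[\,2N^2|G_*(x)|/B(x)\,\big]^{1/2}\le1.\tag{2.17}$$

The condition holds whenever $|G_*(x)|\le c\,B(x)|x|^{-2d-1}$ for $x\neq0$, with a small $c=c(d,N)>0$. The necessary condition $|G_*|\le B$ is thus sufficient up to a power of the distance.

To apply this, let $\Delta_s(x)$ be the Fourier transform of $1/(\hat p^2+s)$, where $\hat p^2=2\sum_\mu(1-\cos p_\mu)$. Put $\theta=2d/|2d+s|$. For $\theta\le\frac12$ the walk expansion gives

$$|(2d+s)\Delta_s(x)|\le2\theta^{|x|},\qquad|(2d+s)\Delta_s(0)-1|\le2\theta^2 .$$

Take $s=M^2\mathrm e^{i\varphi}$ with fixed $|\varphi|<\pi/2$, and $G_*=G_0\,\mathrm{Re}\,\Delta_s/\mathrm{Re}\,\Delta_s(0)$. Then $|G_*(x)|\le C'\theta^{|x|}$ for large $M$, with $C'$ independent of $M$. By (2.16) the sum in (2.17) tends to zero as $M\to\infty$. So *at every coupling, and for every sufficiently large $M$, there are covariant gauges in which exactly*

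$$\tilde G=\frac{Z}{\hat p^2+M^2},\qquad\text{or}\qquad\tilde G=\frac{Z'}{\hat p^2+M^2\mathrm e^{i\varphi}}+\frac{Z'}{\hat p^2+M^2\mathrm e^{-i\varphi}},\tag{2.18}$$

with $Z,Z'>0$. The argument uses the plaquette action only through $L$, so it applies to any continuous positive plaquette weight, including the Villain weight.

## III. DISCUSSIONS AND CONCLUSIONS

The real pole (2.14) occurs in a theory that confines in the sense of Wilson. For $n_f=0$ the area law at small $\beta$ is a theorem of Osterwalder and Seiler [15]. It also holds with matter loops, if the particles in the loops are neutral under $\zeta$. Examples are charge 2 for $U(1)$, with $\zeta=-1$, and the adjoint representation for $SU(N)$. Sections II B–D cover these cases unchanged, because they use only that the logarithm of the determinant is a sum over closed walks.

To see the area law, apply (2.7) to a rectangular loop $W=\mathrm{tr}\,U_{\mathcal C}/N$ in the $(0,1)$ plane, and choose a unit square inside it. Multiply by $\zeta$ all time-like links whose projections lie in the row of that square and to its right. This changes $W$ by a phase. It changes no $\Phi_j$ except the plaquettes that project onto the square. Every nonzero cumulant therefore contains one such plaquette for each square, and

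$$|\langle W\rangle|\le2\,\mathrm e^{\text{perimeter}}\,(|\beta|/\delta)^{\text{area}} .\tag{3.1}$$

With fundamental matter in the loops the string can break, as in real QCD. Our parameters then lie in the confinement region of Fradkin and Shenker [16].

Three conclusions follow.

(i) The scenario of Ref. [4] is realized in 3+1 dimensions on the lattice. A particle whose static potential rises at least linearly has an exact propagator with an isolated real pole, in a standard local gauge. For scalars, Eq. (2.18) extends the coexistence to every coupling at which the theory confines. In 2+1 dimensional compact QED without matter loops this means all couplings, by the theorem of Göpfert and Mack for the Villain action [17].

(ii) Complex poles need not be artifacts of a truncation, as they were in 0+1 dimension. Take $P=1-w+cw^2$. For fixed $0<c<\frac14$ and small $\epsilon$, Eq. (2.13) gives two real poles with residues of opposite sign. For fixed $c>\frac14$ it gives a complex conjugate pair. These are the two patterns seen in Ref. [9] as the vertex is varied. Here both occur in the exact quark propagator, with every gauge invariant quantity held fixed. The mechanism resembles the one by which improved gauge actions produce complex poles [18], but here the action is untouched. There is no conflict with the Nielsen identities [19], which concern a different parameter, that of the linear covariant gauges.

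(iii) No criterion based on real versus complex poles can be gauge independent. That gauges can be designed to alter gauge dependent signals is known from the case of global symmetry breaking [20]. Equation (2.17) measures this freedom for the scalar propagator. The poles are even unstable against small changes of a given covariant gauge with propagator $G_1$. At each site, independently and with probability $\eta$, use instead the transformation from an independently drawn pairing gauge. The cross terms vanish because its one-site distributions are Haar. The propagator at $x\ne0$ becomes $(1-\eta)^2G_1+\eta^2G_*$, so any $\eta>0$ adds the poles of $G_*$.

These results have definite limits. They hold at fixed lattice spacing. The local gauges (2.5) are controlled only for small $\beta$, $h$ and $\kappa$. The pairing gauge works at all couplings, but it is nonlocal, and the masses we can guarantee in (2.18) are large in lattice units. We have not determined the singularities in the Landau gauge, $\kappa\to\infty$, or in the continuum limit. Whether the real pole (2.14) survives those two limits remains open.
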